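\documentclass[fontsize=12pt,a4paper,headings=normal,leqno,parskip=half-,abstract=true]{scrartcl}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\kl}{\underline{\kappa}_k}
\newcommand{\ku}{\overline{\kappa}_k}
\newcommand{\pl}{\underline{\psi}}
\newcommand{\pu}{\overline{\psi}}

\begin{document}

\title{\Large Resonant feedback control of rapid oscillations in a delay equation:\\ All branches and all amplitudes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For odd $f$, the scalar delay equation
$$\dot x(t)=\lambda f(x(t-1))+b^{-1}\big(x(t)+x(t-p/2)\big)$$
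with $p=4/(2k+1)$ carries a branch of periodic solutions of minimal period $p$ on which the control term vanishes. Without control, these solutions are unstable for $k\ge1$. Fiedler and Schneider stabilized them near supercritical Hopf bifurcation, for all sufficiently large $k$, in a narrow interval of parameters $b$. Their numerical results suggested such an interval for every $k$.

We prove this and determine the interval $\mathcal P_k$ exactly, for all $k\geq1$. We then remove the restriction to small amplitudes. For $k\ge2$ and sigmoidal $f$, such as $\tanh$ or $\arctan$, every $b\in\mathcal P_k$ stabilizes the \emph{entire global branch}, and no other $b$ does. For general monotone $f$, an orbit can be stabilized if and only if the derivative of $|\lambda|$ with respect to amplitude is positive there. The single value $b=-1/(k(2k+1))$ then succeeds, independently of $f$ and of the amplitude.
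\end{abstract}

\tableofcontents

\section{Introduction and main results}\label{sec:1}

Delayed feedback control, introduced by Pyragas \cite{pyr92}, aims to stabilize a periodic orbit by a feedback term which vanishes on that orbit. For orbits which change sign after half a period, a delay of half a period serves this purpose \cite{nakue98}. We are concerned with such orbits of
\begin{equation}\label{eq:pure}
\dot x(t)=\lambda f(x(t-1))\,,\qquad f\in C^3\ \text{odd},\quad f'(0)=1\,.
\end{equation}

They were constructed by Kaplan and Yorke \cite{kapyor74} from the planar Hamiltonian system
\begin{equation}\label{eq:planar}
\dot\xi=-f(\eta)\,,\qquad \dot\eta=f(\xi)\,,\qquad (\xi,\eta)(0)=(A,0)\,.
\end{equation}
Call an amplitude $A>0$ \emph{admissible} if $f'>0$ on $[0,A]$. The solution of \eqref{eq:planar} is then periodic, with a minimal period $T=T(A)$ which tends to $2\pi$ as $A\searrow0$. By symmetry, $\eta(t)=\xi(t-T/4)$ and $\xi(t+T/2)=-\xi(t)$. Fix an integer $k\ge1$ and put
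\begin{equation}
n:=2k+1\,,\qquad p_k:=4/n\,,\qquad \omega_k:=n\pi/2\,.
\end{equation}
Then
\begin{equation}\label{eq:branch}
x_{k,A}(t):=\xi(nTt/4)\quad\text{solves \eqref{eq:pure} at}\quad\lambda=(-1)^{k+1}nT(A)/4\,.
\end{equation}
This is \emph{branch $k$}. It consists of rapidly oscillating solutions of minimal period $p_k$, and it emanates from a Hopf bifurcation at $\lambda_k=(-1)^{k+1}\omega_k$. The bifurcation is supercritical if $f'''(0)<0$.

For $f'>0$ on $\mathbb R$, L\'opez-Nieto \cite{lop20} has shown that $x_{k,A}$ has unstable dimension $k$ if $T'(A)\ge0$, and $k+1$ otherwise. If $T$ is nowhere locally constant, he also shows that \eqref{eq:branch}, with $k\ge0$, lists all periodic orbits of \eqref{eq:pure}.

Since $x_{k,A}(t-p_k/2)=-x_{k,A}(t)$, the whole branch also solves the controlled equation
\begin{equation}\label{eq:control}
\dot x(t)=\lambda f(x(t-1))+b^{-1}\big(x(t)+x(t-p_k/2)\big)\,,
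\end{equation}
for each $b\ne0$. From now on, stability refers to \eqref{eq:control}, with $\lambda$ as in \eqref{eq:branch}. We call $x_{k,A}$ \emph{stable} if its trivial Floquet multiplier $1$ is algebraically simple and all other multipliers lie strictly inside the unit circle. This implies exponential orbital stability \cite{halevl93}. We call it \emph{unstable} if some multiplier lies strictly outside.

Pyragas stabilization of branch $k$ was first achieved by Fiedler and Oliva \cite{fiol16}, with one more delay in the control term. For \eqref{eq:control} itself, the best result known to us is the following.

\begin{thm}\cite{fisch17}\label{thm:old}
Assume $f'''(0)<0$. Let $k$ be sufficiently large, and $\varepsilon:=1/\omega_k$. Then the only region of parameters $b$ which stabilize branch $k$, locally at Hopf bifurcation, is an interval with endpoints
\begin{equation}\label{eq:old}
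\underline b_k=-\tfrac12\pi^2\varepsilon^2-\tfrac34\pi^3\varepsilon^3+O(\varepsilon^4)\,,\qquad
\overline b_k=-\tfrac12\pi^2\varepsilon^2+\tfrac14\pi^3\varepsilon^3+O(\varepsilon^4)\,.
\end{equation}
\end{thm}

No value is given there for the required size of $k$. The authors report numerical evidence for a single interval at each $k\ge1$, and leave that case open. Our first result settles it. We use the \emph{gain}
\begin{equation}
\kappa:=-2/(nb)\,.
\end{equation}
For $k\ge2$, lemma \ref{lem:two} will show that the equations
\begin{equation}\label{eq:psi}
\begin{aligned}
\sin 2k\pl&=-(1-2\pl/\pi)\sin\pl\,,&\qquad \pi/(2k)&<\pl<2\pi/n\,,\\
\sin 2k\pu&=(3-2\pu/\pi)\sin\pu\,,&\qquad 0&<\pu<\pi/n
\end{aligned}
\end{equation}
have exactly one solution each. Define
\begin{equation}\label{eq:kappa}
\kl:=\frac{\pi|\sin n\pl|}{2\sin^2\pl}\,,\qquad \ku:=\frac{\pi|\sin n\pu|}{2\sin^2\pu}\,,\qquad
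\underline\kappa_1:=\frac\pi2\,,\qquad\overline\kappa_1:=\infty\,,
\end{equation}
and let
\begin{equation}
\mathcal P_k:=\{\,b<0\ |\ \kl\le-2/(nb)\le\ku\,\}\,.
\end{equation}

\begin{thm}\label{thm:local}
Assume $f'''(0)<0$, and let $k\ge1$ be arbitrary. Then $\kl<2k<\ku$. If $b\in\mathcal P_k$, then $x_{k,A}$ is stable for all sufficiently small $A>0$. For every other $b\neq0$, it is unstable for all sufficiently small $A>0$. As $k\to\infty$,
\begin{equation}\label{eq:exp}
\kl=2k-2-\frac{\pi^2-6}{6k}+O(k^{-2})\,,\qquad \ku=2k+2+\frac{5\pi^2-6}{6k}+O(k^{-2})\,.
\end{equation}
\end{thm}

The first two terms of each expansion reproduce \eqref{eq:old}. The interval in \cite{fisch17} is open, because it is derived from the linearization at the Hopf point. Theorem \ref{thm:local} shows that the orbits are stable at its nonzero endpoints as well.

The interval $\mathcal P_k$ is narrow, and one might expect stability to be lost soon after bifurcation. Our main result says that it is never lost, for sigmoidal $f$ and $k\geq2$.

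\begin{thm}\label{thm:global}
Assume $f'''(0)<0$. Let $A$ be any admissible amplitude such that $f''\le0$ on $[0,A]$.

(i) For $k\ge2$, the orbit $x_{k,A}$ is stable for every $b\in\mathcal P_k$.

(ii) For $k=1$, it is stable for $-4/(3\pi)\le b\le-1/18$. It is unstable for all $b<0$ sufficiently close to $0$, depending on $A$.
\end{thm}

For $f=\tanh$ or $f=\arctan$, the hypothesis holds for all $A>0$. By theorems \ref{thm:local} and \ref{thm:global}, the set of $b$ which stabilize the entire branch $k\ge2$ is then exactly $\mathcal P_k$. Part (ii) shows that this fails for $k=1$, where $\mathcal P_1=[-4/(3\pi),0)$ contains arbitrarily large gains.

Without concavity, we can still decide which orbits can be stabilized at all.

\begin{thm}\label{thm:mono}
Let $k\ge1$, and let $A$ be any admissible amplitude.

(i) If $T'(A)>0$, then $x_{k,A}$ is stable for $b=-1/(k(2k+1))$, i.e.\ for $\kappa=2k$.

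(ii) If $T'(A)\le0$, then $x_{k,A}$ is not stable for any $b\ne0$. If $T'(A)<0$, it is unstable for every $b\neq0$.

Case (i) applies, in particular, if $f(x)/x$ decreases strictly on $(0,A]$.
\end{thm}

We make no claim at amplitudes beyond the monotone range of $f$. We also do not claim that the constant $1/18$ is optimal, or that concavity is necessary in theorem \ref{thm:global}.

The paper is organized as follows. In section \ref{sec:2} we count unstable eigenvalues at the Hopf point by a homotopy in $\lambda$, at fixed control. This is a form of the classical Nyquist criterion. The labeling of frequencies by nearby odd resonances, and the identification of the two resonances which bound $\mathcal P_k$, are due to \cite{fisch17}. In section \ref{sec:3} we exclude all other resonances, by inequalities which hold for every $k$.

Section \ref{sec:4} reduces the Floquet problem of $x_{k,A}$ to a scalar equation. Such reductions to planar boundary value problems go back to \cite{wal83,chwa88}, and to \cite{doretal02} for rapid oscillations. They have been used for Pyragas control in \cite{fieetal20,dewolff22}. The orbit enters our equation through a single entire function $g$, whose zeros form a Sturm--Liouville spectrum. For concave $f$ we bound these zeros by a Pr\"ufer angle comparison known from the theory of eigenvalue ratios \cite{asbe89,kiss06}. The obstruction in theorem \ref{thm:mono}(ii) is of odd-number type; compare \cite{hoam12}.

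Section \ref{sec:5} contains the main step. We show that a nontrivial multiplier on the unit circle, at any amplitude, would force an unstable eigenvalue at the Hopf point for the same gain. Section \ref{sec:6} assembles the proofs. All decimal constants below are single evaluations of elementary functions.

\section{The characteristic equation at Hopf bifurcation}\label{sec:2}

We rescale time so that the period $p_k$ becomes $4$. With $\ell:=(-1)^{k+1}\lambda/n$, equation \eqref{eq:control} reads
\begin{equation}\label{eq:scaled}
\dot x(t)=-(-1)^k\ell f(x(t-n))-\tfrac\kappa2\big(x(t)+x(t-2)\big)\,.
\end{equation}
The eigenvalues $w$ at $x\equiv0$ are the zeros of
\begin{equation}\label{eq:chi}
\chi(w):=H(w)+(-1)^k\ell e^{-nw}\,,\qquad H(w):=w+\tfrac\kappa2(1+e^{-2w})\,.
\end{equation}
Zeros with $\Re w\ge0$ satisfy $|w|\le|\kappa|+|\ell|$. The Hopf point is $\ell=\pi/2$, with the \emph{trivial pair} $w=\pm i\pi/2$. Let $E(\kappa)$ count the zeros with $\Re w>0$ at $\ell=\pi/2$, with multiplicity.

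Lemma \ref{lem:neg} disposes of negative gains. For positive gains, lemma \ref{lem:count} expresses $E(\kappa)$ through a curve $\Lambda$ in the complex plane, and lemma \ref{lem:types} sorts the contributions by two integers.

\begin{lem}\label{lem:neg}
If $\kappa<0$, then $E(\kappa)>0$.
\end{lem}

\begin{proof}
Let $\ell=\pi/2$. We have $\chi(0)=\kappa+(-1)^k\pi/2$ and $\chi(+\infty)=+\infty$. This gives a positive real zero if $k$ is odd or $\kappa<-\pi/2$.

Let $k$ be even. At $\kappa=-\pi/2$ we have $\chi(0)=0$ and $\chi'(0)=1-k\pi<0$. Hence a positive real zero exists for $\kappa$ at or near $-\pi/2$. It suffices to show that, for $-\pi/2<\kappa<0$, no zero lies on the boundary of the half-strip $\Re w>0$, $|\Im w|<\pi/n$.

On the line $\Im w=\pi/n$ we have $\Im\chi>0$. Also $\chi(0)>0$. Suppose $\chi(i\theta)=0$ with $0<\theta<\pi/n$. The real part $\kappa\cos^2\theta+\frac\pi2\cos n\theta=0$ gives $n\theta<\pi/2$. But then
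$$\Im\big(e^{i\theta}\chi(i\theta)\big)=\theta\cos\theta-\tfrac\pi2\sin2k\theta\le\theta-2k\theta<0\,.$$
This contradiction and complex conjugation prove the lemma.
\end{proof}

Now let $\kappa>0$. For $\ell>0$, the number $w=i\theta$ is a zero of $\chi$ if and only if
\begin{equation}
\Lambda(\theta):=-(-1)^ke^{in\theta}H(i\theta)
\end{equation}
equals $\ell$. By conjugation we may restrict to $\theta\ge0$. We write
\begin{equation}\label{eq:Z}
\begin{aligned}
\theta&=(m+\tfrac12)\pi-\psi\,,\qquad m\in\mathbb N_0\,,\quad-\pi/2<\psi\le\pi/2\,,\\
Z&=X+iY:=\kappa\sin\psi\,e^{i\psi}-\theta\,.
\end{aligned}
\end{equation}
Then $Y=\kappa\sin^2\psi$, and
\begin{equation}\label{eq:Lambda}
H(i\theta)=-iZ\,,\qquad\Lambda=(-1)^{m+1}e^{-in\psi}Z\,.
\end{equation}
Note $Z\neq0$, because $Y=0$ implies $Z=-\theta\neq0$. Regard $Z$ as a function of $\psi$, for fixed $m$ and $\kappa$. Then $Z'=1+\kappa e^{2i\psi}$, and multiplying out gives $\Im(Z'\overline Z)=|Z|^2-\theta^2-Y$. Therefore
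\begin{equation}\label{eq:P}
|Z'|\le1+\kappa\,,\qquad(\arg Z)'=1-P\,,\qquad P:=(\theta^2+Y)/|Z|^2>0\,.
\end{equation}

\begin{lem}\label{lem:count}
For $\kappa>0$, the number $E(\kappa)$ equals the number of real $\theta$ for which $\Lambda(\theta)$ is real and $0<\Lambda(\theta)<\pi/2$.
\end{lem}

\begin{proof}
We increase $\ell$ from $0$ to $\pi/2$. At $\ell=0$ there is no zero with $\Re w\ge0$, since $\Re H(w)\ge\Re w$ there and $H(i\theta)\neq0$. At a zero $w=i\theta$ with $\ell>0$ we have $\chi'=H\cdot(n+H'/H)$ and $\partial_\ell\chi=-H/\ell$. By \eqref{eq:Lambda} and \eqref{eq:P},
$$\Re(n+H'/H)=n+\tfrac{d}{d\theta}\arg H(i\theta)=2k+P>0\,.$$
So the zero is simple, and $dw/d\ell=\ell^{-1}(n+H'/H)^{-1}$ has positive real part. All crossings of the imaginary axis therefore go from left to right, which proves the lemma.
\end{proof}

Call $\theta\ge0$ \emph{critical} if $\theta\ne\pi/2$ and $0<\Lambda(\theta)\le\pi/2$. Call it \emph{strictly critical} if also $\Lambda(\theta)<\pi/2$. Thus $E(\kappa)=0$ if and only if no $\theta$ is strictly critical. If no $\theta$ is critical, then the trivial pair is the only spectrum in $\Re w\ge0$. For $0\le j\le k-1$ we define
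\begin{equation}
I_j:=\Big(\frac{j\pi}{2k},\frac{(j+1)\pi}{n}\Big),\qquad
K_m(\psi):=\theta(\cot\psi+\cot2k\psi)\,,\qquad
L_m(\psi):=\frac{\theta\sin\psi}{|\sin2k\psi|}\,.
\end{equation}

\begin{lem}\label{lem:types}
Let $\kappa>0$.

(i) Critical frequencies have $0<\psi\le\pi/2$. The case $\psi=\pi/2$ occurs exactly for $m=0$, odd $k$, and $\kappa\le\pi/2$. Then $\Lambda=\kappa$.

(ii) For $0<\psi<\pi/2$, the number $\Lambda$ is real and positive if and only if $\psi\in I_j$ for some $j$ with $j-m$ odd, and $\kappa=K_m(\psi)$. Then $\Lambda=L_m(\psi)$. We call $(m,j)$ the \emph{type} of this frequency.

(iii) $K_m$ is a decreasing bijection from $I_j$ to $(0,\infty)$, and $\log L_m$ is convex on $I_j$.

(iv) If $m\ge1$, $0<\psi\le\pi/2$, and $|Z|\le\pi/2$, then $\psi<3/8$ and $\theta>4.33$.
\end{lem}

\begin{proof}
For $\psi\le0$ we have $|Z|\ge\theta\ge\pi/2$, and the last inequality is strict unless $\theta=\pi/2$. For $\psi=\pi/2$ we have $|Z|\ge m\pi$. Since $\Lambda(0)=(-1)^{k+1}\kappa$, claim (i) follows.

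For real $\Lambda$, equation \eqref{eq:Lambda} is equivalent to
\begin{equation}\label{eq:split}
\theta\sin\psi=(-1)^{m+1}\Lambda\sin2k\psi\,,\qquad
\kappa\sin\psi=\theta\cos\psi+(-1)^{m+1}\Lambda\cos2k\psi\,.
\end{equation}
It also implies $Y=(-1)^{m+1}\Lambda\sin n\psi$. For $\Lambda>0$, both $\sin2k\psi$ and $\sin n\psi$ thus have the sign $(-1)^{m+1}$. This means $\psi\in I_j$ with $j-m$ odd. Solving \eqref{eq:split} for $\kappa$ and $\Lambda$ proves (ii).

On $I_j$, the sum $\cot\psi+\cot2k\psi$ decreases from $+\infty$ to $0$, and $\theta$ is positive and decreasing. By a standard identity for $\sin^{-2}$,
$$(\log L_m)''=\frac{4k^2}{\sin^22k\psi}-\frac1{\sin^2\psi}-\frac1{\theta^2}
=\sum_{r=1}^{2k-1}\frac1{\sin^2(\psi+r\pi/2k)}-\frac1{\theta^2}\,.$$
The term $r=k$ equals $1/\sin^2\theta>1/\theta^2$. This proves (iii).

Finally, $\theta\sin\psi=\Im(e^{-i\psi}Z)\le|Z|$. The concave function $(\frac32\pi-\psi)\sin\psi$ exceeds $\pi/2$ at $\psi=3/8$ and at $\psi=\pi/2$, hence in between. This proves (iv).
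\end{proof}

\section{Control-induced Hopf points for all $k$}\label{sec:3}

The purpose of this section is theorem \ref{thm:hopf}, which determines all gains with $E(\kappa)=0$. Lemma \ref{lem:two} treats the types $(0,1)$ and $(1,0)$, which provide the boundaries. Lemma \ref{lem:D} gives a phase inequality for all types at once. Lemma \ref{lem:bounds} collects explicit bounds.

\begin{lem}\label{lem:two}
Let $k\ge2$. Equations \eqref{eq:psi} have unique solutions, and $\pl<\pi/(2k-1)$. The frequency of type $(0,1)$ is critical exactly for $\kappa\le\kl$. The frequency of type $(1,0)$ is critical exactly for $\kappa\ge\ku$. Strict criticality corresponds to strict inequality, in both cases.
\end{lem}

\begin{proof}
Equations \eqref{eq:psi} state that $L_0=\pi/2$ on $I_1$ and $L_1=\pi/2$ on $I_0$.

On $I_1$, the function $L_0$ starts at $+\infty$. It equals $\theta<\pi/2$ at $\psi=\pi/(2k-1)$ and at the right endpoint. On $I_0$, the function $L_1$ starts at $3\pi/(4k)<\pi/2$ and ends at $\theta>\pi/2$. By logarithmic convexity, each function crosses the level $\pi/2$ exactly once.

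The gains at the crossings are given by \eqref{eq:kappa}, because $\kappa\sin^2\psi=\Lambda|\sin n\psi|$. Since $K_0$ and $K_1$ decrease, the lemma follows.
\end{proof}

For $0<\psi\le\pi/2$ and any integer $j$, put $\gamma:=n\psi-j\pi$. The \emph{phase defect}
\begin{equation}\label{eq:D}
D:=2k\psi-\kappa\sin\psi\cos\psi=(2k-\kappa)\psi+c(\psi)Y=(j-m)\pi+\gamma-\tfrac\pi2-X
\end{equation}
will be used in all three forms. Here
\begin{equation}\label{eq:c}
c(\psi):=\frac{\psi-\sin\psi\cos\psi}{\sin^2\psi}\,,\qquad0<c(\psi)\le\tfrac23\tan\psi\,.
\end{equation}
The bound follows from $\int_0^\psi2\sin^2t\,dt\le\int_0^\psi2\sin^2t\cos t\,dt/\cos\psi$. For $0\le Y\le\pi/2$ let
\begin{equation}\label{eq:h}
h(Y):=\arcsin(2Y/\pi)+\tfrac\pi2-\sqrt{\pi^2/4-Y^2}=\tfrac2\pi Y+\tfrac1\pi Y^2+\ldots
\end{equation}
All Taylor coefficients of $h$ are nonnegative. In particular $h(Y)/Y$ increases.

\begin{lem}\label{lem:D}
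At a critical frequency of type $(m,j)$ we have $D\ge h(Y)$ if $j>m$, and $D\le-h(Y)$ if $j<m$. Equality holds if $j=m-1$, $\Lambda=\pi/2$, and $\gamma\ge\pi/2$.
\end{lem}

\begin{proof}
We have $Z=\Lambda e^{i\gamma}$ with $0<\gamma<\pi$ and $\Lambda\le\pi/2$. Let $a:=\arcsin(2Y/\pi)$. Then $|\gamma-\frac\pi2|\le\frac\pi2-a$ and $|X|\le\frac\pi2\cos a$. Hence $|\gamma-\frac\pi2-X|\le\pi-h(Y)$, and \eqref{eq:D} gives the inequalities. In the last case, $\gamma=\pi-a$ and $X=-\frac\pi2\cos a$, which gives equality.
\end{proof}

\begin{lem}\label{lem:bounds}
For $k\ge2$ we have $n\pu>\pi/2$ and
\begin{equation}\label{eq:bounds}
(2k-2)\cos\frac{\pi}{2k-1}<\kl<2k<\ku\,.
\end{equation}
Moreover $\overline\kappa_2<14$, and $\ku<2k+6.5$ for $k\ge3$.
\end{lem}

\begin{proof}
At $\psi=\pl$, equation \eqref{eq:split} reads
\begin{equation}\label{eq:lowk}
\kl\sin\psi=(\tfrac\pi2-\psi)\cos\psi+\tfrac\pi2\cos(2k\psi-\pi)\,.
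\end{equation}
Here $0<2k\psi-\pi<\psi$, by lemma \ref{lem:two}. So the right hand side lies between $(\pi-\psi)\cos\psi$ and $\pi-\psi$. Since $\psi(1-\psi/\pi)\le\sin\psi\le\psi$, we obtain
$$(\pi/\psi-1)\cos\psi<\kl\le\pi/\psi\,.$$
With $\pi/(2k)<\psi<\pi/(2k-1)$, this proves the bounds on $\kl$.

A point $\psi\in I_0$ lies below $\pu$ if and only if $\sin2k\psi/\sin\psi>3-2\psi/\pi$. At $\psi=\pi/9$, the right hand side is $25/9$. The left hand side exceeds $2.87$ for $k=2$, and is less than $2.54$ for $k=3$. At $\psi=\pi/(2k+4)$ with $k\ge3$, the left hand side is $4\cos\psi\cos2\psi>3$. Recalling $\pu<\pi/n$, we conclude
\begin{equation}\label{eq:psibounds}
\pu>\pi/9\quad\text{for }k=2\,,\qquad\quad\pi/(2k+4)<\pu<\pi/9\quad\text{for }k\ge3\,.
\end{equation}
In particular $n\pu>\pi/2$, and $\overline\kappa_2<\pi/(2\sin^2(\pi/9))<14$.

By lemma \ref{lem:D} and \eqref{eq:D}, at $\psi=\pu$,
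$$(\ku-2k)\psi=h(Y)+c(\psi)Y>0\,.$$
Let $k\ge3$ and $a:=\pi-n\psi$. By \eqref{eq:psibounds}, $a<3\psi<\pi/3$. Therefore
$$\frac{h(Y)}{\psi}\le\frac{a+\pi a^2/4}{\psi}<3+\frac{\pi^2}4<5.5\,,\qquad
\frac{c(\psi)Y}{\psi}\le\frac23\,\frac{\tan(\pi/9)}{\pi/9}\,\frac\pi2\sin\frac\pi3<1\,.$$
Adding these estimates proves the lemma.
\end{proof}

\begin{thm}\label{thm:hopf}
Let $k\ge1$ and $\kappa\neq0$. Then $E(\kappa)=0$ if and only if $\kl\le\kappa\le\ku$. For $\kl<\kappa<\ku$, the trivial pair is the only spectrum in $\Re w\ge0$ at $\ell=\pi/2$.
\end{thm}

\begin{proof}
By lemma \ref{lem:neg} we may assume $\kappa>0$. For $k=1$, only types with $j=0$ and odd $m$ exist. They are never critical, since $L_m=\theta/(2\cos\psi)>\pi/2$. The claim then follows from lemma \ref{lem:types}(i).

Let $k\ge2$. By lemma \ref{lem:two} it suffices to assume $\kl\le\kappa\le\ku$ and to exclude all critical frequencies other than those of types $(0,1)$ and $(1,0)$. There are four cases.

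\emph{Case 1: $\psi=\pi/2$.} This requires odd $k\ge3$ and $\kappa\le\pi/2$. But $\kl>4\cos(\pi/5)>\pi/2$.

\emph{Case 2: $m=0$ and $j\ge3$.} Then $k\ge4$ and $\sin\psi\ge2\psi/\pi>3/k$. Also $\kappa\sin\psi=|Z+\theta|<\pi$. By \eqref{eq:bounds}, $\kappa<\pi k/3<1.8(k-1)<\kl$, a contradiction.

\emph{Case 3: $j>m\ge1$.} Then $\pi/k<\psi<3/8$, so $k\ge9$. By \eqref{eq:bounds},
$$\kl>2k-2-\frac{\pi^2}{2(2k-1)}>2k-2.3\,.$$
We have $Y=(\theta+X)\tan\psi$ and $\theta+X>4.33-\pi/2>2.75$. So \eqref{eq:c} gives $c(\psi)\le Y/\pi$.

If $X\ge0$, then \eqref{eq:D}, \eqref{eq:h}, and lemma \ref{lem:D} yield
$$(2k-\kappa)\psi\ge h(Y)-Y^2/\pi\ge\tfrac2\pi Y\ge\tfrac2\pi\theta\psi>2.75\,\psi\,.$$
If $X<0$, then $\gamma>\pi/2$ and $D>\pi$. Hence $(2k-\kappa)\psi>\pi-Y^2/\pi\ge\frac34\pi$, and $2k-\kappa>2\pi$. Either way $\kappa<\kl$, a contradiction.

\emph{Case 4: $j<m$ and $m\ge2$.} We compare with the critical frequency of type $(1,0)$ at $\kappa=\ku$, and denote its data by $\pu$, $Y_*$, $D_*$. Both $\psi$ and $\pu$ are below $3/8$. The quantity $\psi+\kappa\sin\psi\cos\psi$ equals $(m+\frac12)\pi+X$. Since $n\pu>\pi/2$, we obtain
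$$\psi+\kappa\sin\psi\cos\psi\ge2\pi\,,\qquad\pu+\ku\sin\pu\cos\pu\le\tfrac32\pi\,.$$
Because $\kappa\le\ku$, this forces $\psi>\pu$. It also gives $\kappa\sin\psi\cos\psi>\ku\sin\pu\cos\pu$, and hence $Y>Y_*$. Lemma \ref{lem:D} now implies
$$-D/Y\ge h(Y)/Y\geq h(Y_*)/Y_*=-D_*/Y_*>0\,.$$
On the other hand,
$$-\frac DY=\frac{\psi}{\sin^2\psi}\Big(\frac{\sin\psi\cos\psi}{\psi}-\frac{2k}{\kappa}\Big)\,.$$
Both factors decrease strictly in $\psi<3/8$, and the second increases in $\kappa$. Thus $-D/Y<-D_*/Y_*$. This contradiction completes the proof.
\end{proof}

\section{The Floquet characteristic equation}\label{sec:4}

We turn to a fixed admissible amplitude $A$, and to any real $\kappa$. Lemma \ref{lem:floq} reduces the Floquet problem to one scalar equation. Lemma \ref{lem:g} factorizes the entire function $g$ in that equation, and lemma \ref{lem:concave} compares its factors with those at Hopf bifurcation. Lemma \ref{lem:crit} states the resulting stability criterion.

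In the time scale of \eqref{eq:scaled}, the orbit is $x(t)=\xi(\ell t)$ with $\ell=T(A)/4$. Let $y(t):=x(t-1)$. Then
\begin{equation}\label{eq:xy}
\dot x=-\ell f(y)\,,\qquad\dot y=\ell f(x)\,,\qquad x(t+1)=-y(t)\,,\qquad x(1-t)=y(t)\,.
\end{equation}
On $[0,1]$, the function $x$ decreases from $A$ to $0$, and $y$ increases from $0$ to $A$. The positive coefficients $\alpha:=\ell f'(y)$ and $\beta:=\ell f'(x)$ satisfy
\begin{equation}\label{eq:sym}
\alpha(t+1)=\beta(t)\,,\qquad\beta(t+1)=\alpha(t)\,,\qquad\alpha(1-t)=\beta(t)\,.
\end{equation}
The linearization of \eqref{eq:scaled} along $x$ is
\begin{equation}\label{eq:lin}
\dot v(t)=-(-1)^k\alpha(t)v(t-n)-\tfrac\kappa2\big(v(t)+v(t-2)\big)\,.
\end{equation}
Let $\mathcal U$ be its time-$2$ map on $C([-n,0],\mathbb C)$. Some power of $\mathcal U$ is compact, and the Floquet multipliers are the nonzero eigenvalues of $\mathcal U^2$.

For $s\in\mathbb C$, let $M(s)=(M_{\iota\iota'}(s))$ be the time-$1$ matrix of
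\begin{equation}\label{eq:ode}
\dot v_1=-s\alpha v_2\,,\qquad\dot v_2=s\beta v_1\,,
\end{equation}
from initial time $0$. Then $\det M=1$. By \eqref{eq:sym}, the pair $(v_2,v_1)(1-t)$ is a solution along with $(v_1,v_2)(t)$. So $M^{-1}$ arises from $M$ by swapping both indices, which gives $M_{21}=-M_{12}$. We define
\begin{equation}\label{eq:F}
\begin{aligned}
g(s)&:=M_{21}(s)=-M_{12}(s)\,,\qquad Q(u):=u+\tfrac\kappa2(1-e^{-2u})\,,\\
\mathcal F(u)&:=\cosh Q(u)-g(e^{-nu})\,.
\end{aligned}
\end{equation}
The function $g$ is real on $\mathbb R$, odd, and entire of exponential type. It depends neither on $k$ nor on $\kappa$. Since $\mathcal F(u+i\pi)=-\mathcal F(u)$, we count zeros of $\mathcal F$ on the cylinder $\mathbb C/i\pi\mathbb Z$.

\begin{lem}\label{lem:floq}
The eigenspace of $\mathcal U$ for $-e^{2u}$ is isomorphic to the eigenspace of
\begin{equation}\label{eq:JM}
\begin{pmatrix}g&M_{22}\\-M_{11}&g\end{pmatrix}(e^{-nu})
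\end{equation}
for $e^{Q(u)}$. In particular, the Floquet multipliers are the numbers $e^{4u}$ with $\mathcal F(u)=0$.
\end{lem}

\begin{proof}
Eigenvectors of $\mathcal U$ correspond to solutions of \eqref{eq:lin} on $\mathbb R$ with $v(t+2)=-e^{2u}v(t)$. Put $s:=e^{-nu}$ and $(v_1,v_2)(t):=(v(t),e^uv(t-1))$. Then $(-1)^kv(t-n)=sv_2(t)$. Evaluating \eqref{eq:lin} at $t$ and at $t-1$ gives
\begin{equation}\label{eq:ode2}
\dot v_1=-s\alpha v_2-(Q(u)-u)v_1\,,\qquad\dot v_2=s\beta v_1-(Q(u)-u)v_2\,,
\end{equation}
together with
\begin{equation}\label{eq:bc}
v_1(t+1)=-e^uv_2(t)\,,\qquad v_2(t+1)=e^uv_1(t)\,.
\end{equation}
Conversely, suppose a solution of \eqref{eq:ode2} satisfies \eqref{eq:bc} at $t=0$. By \eqref{eq:sym} and uniqueness, it does so for all $t$. Then $v:=v_1$ solves \eqref{eq:lin}, and $v(t+2)=-e^{2u}v(t)$.

The time-$1$ matrix of \eqref{eq:ode2} is $e^{u-Q(u)}M(s)$. So \eqref{eq:bc} at $t=0$ is the eigenvalue problem for \eqref{eq:JM}. That matrix has determinant $1$ and trace $2g(s)$, which proves the lemma.
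\end{proof}

For a summable sequence $\tau=(\tau_\nu)_{\nu\ge1}$ of nonnegative numbers we write
\begin{equation}\label{eq:prod}
g_\tau(s):=s\prod_{\nu\ge1}\big(1+\tau_\nu(1-s^2)\big)\,.
\end{equation}
Note $g_\tau(1)=1$ and $g_\tau'(1)=1-2\sum\tau_\nu$. By Euler's product, the sequence $\tau^0_\nu:=1/(4\nu^2-1)$, of sum $1/2$, gives
\begin{equation}
g^0(s):=g_{\tau^0}(s)=\sin(\pi s/2)\,.
\end{equation}
As $A\searrow0$, we have $\alpha,\beta\to\pi/2$ uniformly. Hence $g\to g^0$ locally uniformly.

\begin{lem}\label{lem:g}
For each admissible $A$ we have $g=g_\tau$, with $\tau_\nu=1/(z_\nu^2-1)$. Here $1<z_1<z_2<\ldots$ are the positive zeros of $g$. Moreover $M_{22}(1)=0$, and
\begin{equation}\label{eq:sign}
\operatorname{sign}g'(1)=\operatorname{sign}M_{11}(1)=\operatorname{sign}T'(A)\,.
\end{equation}
If $f(x)/x$ decreases strictly on $(0,A]$, then $T'(A)>0$.
\end{lem}

\begin{proof}
Let $(v_1,v_2)$ solve \eqref{eq:ode} with initial value $(0,1)$, so that $g(s)=-v_1(1)$. The zero $s=0$ is simple, since $g'(0)=\int_0^1\alpha\,dt>0$. The other zeros are those $s$ for which $s^2$ is an eigenvalue of
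$$-\tfrac{d}{dt}(\dot v_1/\alpha)=s^2\beta v_1\,,\qquad v_1(0)=v_1(1)=0\,.$$
By Sturm--Liouville theory they are real and simple. At $s=1$, the solution is the normalized time derivative of the orbit,
\begin{equation}\label{eq:s1}
(v_1,v_2)=(-f(y),f(x))/f(A)\,.
\end{equation}
Thus $g(1)=1$ and $M_{22}(1)=0$. Since $v_1<0$ on $(0,1]$, we have $z_1>1$. As a function of $s^2$, the quotient $g(s)/s$ is entire of order at most $1/2$. Hadamard's factorization theorem gives $g=g_\tau$.

Differentiating $g^2+M_{11}M_{22}=1$ gives $2g'(1)=-M_{11}(1)M_{22}'(1)$. We integrate the identity
$$\tfrac{d}{dt}(v_1\partial_sv_2-v_2\partial_sv_1)=\beta v_1^2+\alpha v_2^2$$
over $[0,1]$, at $s=1$, and find $M_{22}'(1)<0$. Next let $(q_1,q_2)$ solve \eqref{eq:ode} at $s=1$ with initial value $(1,0)$. It is the derivative of $(\xi,\eta)$ with respect to $A$, evaluated at time $\ell t$. Differentiation of $\xi(T(A)/4)=0$ gives $M_{11}(1)=q_1(1)=f(A)T'(A)/4$. This proves \eqref{eq:sign}.

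Finally, let $f(x)/x$ decrease strictly. Then $\sigma(x):=f(x)-xf'(x)$ is nonnegative on $[0,A]$ and vanishes on no interval. We have
$$\tfrac{d}{dt}(xq_2-yq_1)=-\ell\big(\sigma(x)q_1+\sigma(y)q_2\big)\,.$$
Suppose $q_1$ has a first zero $t_1\in(0,1]$. Then $q_2>0$ on $(0,t_1]$, and integration gives $x(t_1)q_2(t_1)<0$. This is impossible, so $q_1(1)>0$.
\end{proof}

\begin{lem}\label{lem:concave}
Under the assumptions of theorem \ref{thm:global}, we have $z_\nu>2\nu$, i.e.\ $\tau_\nu<\tau^0_\nu$, for all $\nu\ge1$.
\end{lem}

\begin{proof}
For $s>0$ and initial value $(0,1)$ in \eqref{eq:ode}, write $-v_1=\rho\sqrt\alpha\sin\varphi_s$ and $v_2=\rho\sqrt\beta\cos\varphi_s$, with $\rho>0$ and $\varphi_s(0)=0$. Then
$$\dot\varphi_s=s\sqrt{\alpha\beta}+q\sin2\varphi_s\,,\qquad q:=\tfrac14\tfrac{d}{dt}\log(\beta/\alpha)\,.$$
By concavity of $f$, we have $q\ge0$ on $[0,1]$. Since $f'''(0)<0$, the function $q$ does not vanish identically. By \eqref{eq:s1}, $0<\varphi_1<\pi/2$ on $(0,1)$, and $\varphi_1(1)=\pi/2$.

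Let $N:=2\nu$. Then $N\sin2\varphi_1>\sin2N\varphi_1$ on $(0,1)$. Hence $N\varphi_1$ is a supersolution of the equation for $\varphi_N$, and a strict one wherever $q>0$ in $(0,1)$. Therefore $\varphi_N(1)<N\varphi_1(1)=\nu\pi$.

The angle $\varphi_N$ crosses multiples of $\pi$ only upwards. So at $s=N$, the function $v_1$ has fewer than $\nu$ zeros in $(0,1]$. Sturm's oscillation theorem gives $N<z_\nu$.
\end{proof}

\begin{lem}\label{lem:crit}
Assume $T'(A)>0$, and that $u=0$ is the only zero of $\mathcal F$ on the cylinder with $\Re u\ge0$. Then $x_{k,A}$ is stable.
\end{lem}

\begin{proof}
By lemma \ref{lem:floq}, the only eigenvalue of $\mathcal U$ on or outside the unit circle is $-1$. Its eigenspace is spanned by $\dot x$, because $M_{11}(1)\ne0$ in \eqref{eq:JM}. It remains to exclude a generalized eigenvector.

Such a vector would yield a solution $v=t\dot x+\tilde v$ of \eqref{eq:lin} with $\tilde v(t+2)=-\tilde v(t)$. Using $\ddot x=-\alpha\dot y$, we would obtain
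$$\dot{\tilde v}(t)+\alpha\tilde v(t-1)=n\alpha\dot y-(1+\kappa)\dot x\,.$$
Multiply by $\dot y$ and integrate over a period. The left hand side gives
$$-\int\tilde v(t)\big(\ddot y(t)+\ddot x(t+1)\big)\,dt=0\,,$$
by \eqref{eq:xy}. Also $\int\dot x\dot y\,dt=0$, since the integrand changes sign under a time shift by $1$. So $\int\alpha\dot y^2dt=0$, which contradicts $\alpha>0$.
\end{proof}

\section{Floquet multipliers on the unit circle}\label{sec:5}

In this section we let $g=g_\tau$ in \eqref{eq:F}, whether or not $\tau$ stems from an orbit. We consider the convex sets
\begin{equation}
\mathcal G:=\{\tau\ |\ \tau_\nu\ge0,\ \textstyle\sum\tau_\nu<\tfrac12\}\,,\qquad
\mathcal G_c:=\{\tau\in\mathcal G\ |\ \tau_\nu\le\tau_\nu^0\text{ for all }\nu\}\,.
\end{equation}
Orbits with $T'(A)>0$ belong to $\mathcal G$, by lemma \ref{lem:g}. The orbits of theorem \ref{thm:global} belong to $\mathcal G_c$, by lemma \ref{lem:concave}.

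Lemmata \ref{lem:arc} and \ref{lem:imag} describe imaginary zeros of $\mathcal F$ in terms of the curve $Z$ of section \ref{sec:2}. Proposition \ref{prop:2k} excludes nontrivial imaginary zeros for $\tau\in\mathcal G$ and $\kappa=2k$. For $\tau\in\mathcal G_c$, lemma \ref{lem:drop} confines the corresponding values of $\Lambda$ to a drop-shaped region with tip at $\pi/2$. Proposition \ref{prop:compare} shows that the curve $\Lambda$ cannot visit this region without meeting the segment $(0,\pi/2)$.

\begin{lem}\label{lem:arc}
Let $\tau_\nu\ge0$ and $\sum\tau_\nu\le1/2$. For $0<a\le\pi/2$,
\begin{equation}\label{eq:arc}
1\le|g(e^{ia})|\le\min\{e^{\sin a},\cosh2a\}\,,\qquad0<a-\tfrac12\sin2a\le\arg g(e^{ia})\le a\,.
\end{equation}
\end{lem}

\begin{proof}
At $s=e^{ia}$, the factors in \eqref{eq:prod} are $1+2\tau_\nu\sin^2a-i\tau_\nu\sin2a$. Their arguments lie in $[-\tau_\nu\sin2a,0]$. Their moduli lie in $[1,1+2\tau_\nu\sin a]$, with squares
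$$1+4\tau_\nu(1+\tau_\nu)\sin^2a\le1+6\tau_\nu\sin^2a\,.$$
So it only remains to check $\frac32\sin^2a\le\log\cosh2a$. This follows by integration of $\tanh t\ge\tanh(1)\min\{t,1\}\ge\frac34\sin t$.
\end{proof}

Since $g(-\overline s)=-\overline{g(s)}$, lemma \ref{lem:arc} shows $\Im g(e^{i\gamma})>0$ for $0<\gamma<\pi$. The sine maps the half-strip $|\Re\Theta|<\pi/2$, $\Im\Theta>0$ conformally onto the upper half-plane. We may therefore define $\Theta(\gamma)$ in that half-strip by
\begin{equation}
\sin\Theta(\gamma)=g(e^{i\gamma})\,.
\end{equation}
Then $\Theta(\pi-\gamma)=-\overline{\Theta(\gamma)}$, and $\Re\Theta(\gamma)\ge0$ for $\gamma\le\pi/2$. For $g=g^0$ we have $\Theta(\gamma)=\frac\pi2e^{i\gamma}$.

\begin{lem}\label{lem:imag}
Let $\tau\in\mathcal G$ and $\kappa>0$. Suppose $\mathcal F$ has an imaginary zero $u\notin i\pi\mathbb Z$. Then there are $0<\psi\le\pi/2$ and integers $m,j\ge0$, with $j-m$ odd, such that
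\begin{equation}\label{eq:ZTheta}
0<\gamma=n\psi-j\pi<\pi\qquad\text{and}\qquad Z=\Theta(\gamma)\,,
\end{equation}
in the notation \eqref{eq:Z}.
\end{lem}

\begin{proof}
By periodicity and conjugation we may take $u=-i\psi$ with $0<\psi\le\pi/2$. Then $\mathcal F(u)=0$ reads
$$\cos W=g(e^{in\psi})\,,\qquad W:=\psi+\kappa\sin\psi\,e^{i\psi}\,.$$
Since $\Im W>0$, we have $\cos W\ne\pm1$. Hence $n\psi\notin\pi\mathbb Z$, which determines $j$ and $\gamma$. Oddness of $g$ gives $\sin(W-(j-\frac12)\pi)=\sin\Theta(\gamma)$. Both arguments lie in the upper half-plane, so they agree modulo $2\pi$. Thus $W=\Theta(\gamma)+(m+\frac12)\pi$, with $j-m$ odd. Finally $\Re W>0$ gives $m\ge0$.
\end{proof}

\begin{prop}\label{prop:2k}
Let $k\ge1$, $\tau\in\mathcal G$, and $\kappa=2k$. Then $\mathcal F$ has no imaginary zero outside $i\pi\mathbb Z$.
\end{prop}

\begin{proof}
Otherwise \eqref{eq:ZTheta} holds. Put $a:=\min\{\gamma,\pi-\gamma\}$ and $d:=\frac\pi2-|X|>0$. Then
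$$|g(e^{ia})|^2=|\sin Z|^2=\cosh^2Y-\sin^2d\,.$$
If $Y>d$, then $\cosh^2Y-\cosh^2(Y-d)=\sinh d\,\sinh(2Y-d)\ge\sin^2d$. Therefore \eqref{eq:arc} implies
\begin{equation}\label{eq:Ybounds}
Y\le d+2a\,,\qquad\sinh Y\le e^{\sin a}\,.
\end{equation}
In particular $Y<1.73$. Since $\kappa=2k$ and $j\ne m$, identity \eqref{eq:D} gives
$$c(\psi)Y=|D|\ge\pi-|\gamma-\tfrac\pi2|-|X|=a+d\ge Y/2\,.$$
By \eqref{eq:c}, this requires $\psi\ge\arctan\frac34>\pi/5$. So $Y=2k\sin^2\psi\ge0.72\,k$, which leaves $k\le2$.

Let $k=2$. Then $Y<1.73$ implies $\psi<0.72$, and $a=5\psi-\pi<0.46$. But $\sinh Y\ge\sinh1.44>e^{0.46}$ contradicts \eqref{eq:Ybounds}.

Let $k=1$. If $j=0$, then $m\ge1$ and $\psi+\sin2\psi=(m+\frac12)\pi+X>\pi$, which is impossible. So $j=1$, $\psi>\pi/3$, and $3/2<Y\le2$. Now
$$\sin a=-\sin3\psi\le4\sin^2\psi-3=2Y-3\,.$$
The function $e^{3-2Y}\sinh Y$ decreases on $[3/2,2]$, and still exceeds $1$ at $Y=2$. This contradicts \eqref{eq:Ybounds} again.
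\end{proof}

\begin{lem}\label{lem:drop}
Let $\tau\in\mathcal G_c$ and $0<\gamma<\pi$. Then
\begin{equation}\label{eq:drop}
|\Theta(\gamma)|+|\arg\Theta(\gamma)-\gamma|<\pi/2\,.
\end{equation}
\end{lem}

\begin{proof}
By symmetry we may assume $\gamma=a\le\pi/2$. Let $s:=e^{ia}$. We join $\tau$ to $\tau^0$ by $\tau(\sigma):=\tau+\sigma(\tau^0-\tau)$, $0\le\sigma\le1$. Let $\Theta_\sigma$ be the corresponding value of $\Theta(a)$, and $R_\sigma:=\Theta_\sigma/s$. Then $R_1=\pi/2$. Logarithmic differentiation of $\sin\Theta_\sigma=g_{\tau(\sigma)}(s)$, with $1-s^2=-2is\sin a$, gives
\begin{equation}\label{eq:dR}
\frac{dR_\sigma}{d\sigma}=2\sin a\cdot(-i\tan\Theta_\sigma)\cdot\sum_{\nu\ge1}\frac{\tau_\nu^0-\tau_\nu}{1+\tau_\nu(\sigma)(1-s^2)}\,.
\end{equation}

We locate the arguments of the last two factors. Write $\Theta_\sigma=X_\sigma+iY_\sigma$, with $0\le X_\sigma<\pi/2$. Then $-i\tan\Theta_\sigma$ is a positive multiple of $\sinh2Y_\sigma-i\sin2X_\sigma$. The bound $|\sin\Theta_\sigma|\ge1$ of \eqref{eq:arc} means $\sinh Y_\sigma\ge\cos X_\sigma$. It implies $\sinh2Y_\sigma\ge\sin2X_\sigma$. So this factor has its argument in $[-\pi/4,0]$.

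Each denominator in \eqref{eq:dR} has its argument in $[-\arcsin\frac14,0]$, because $\tau_\nu(\sigma)\le1/3$. The numerators are nonnegative and not all zero. So the sum is nonzero, with argument in $[0,\pi/6]$. Integration of \eqref{eq:dR} shows
$$R_0\ne\pi/2\,,\qquad-\pi/4\le\arg(\pi/2-R_0)\le\pi/6\,.$$
Write $R_0=re^{i\vartheta}$, where $r=|\Theta(a)|$ and $\vartheta=\arg\Theta(a)-a\in[-\pi/2,\pi/2]$. For $\vartheta=0$ we get $r<\pi/2$, as claimed. Otherwise
\begin{equation}\label{eq:cone}
r\le\frac{\pi/2}{\cos\vartheta+\mu|\sin\vartheta|}\le\frac\pi2\,,\qquad
\mu:=\begin{cases}1&\text{for }\vartheta>0\,,\\ \sqrt3&\text{for }\vartheta<0\,.\end{cases}
\end{equation}

Next we bound $\vartheta$. The Taylor series of $\log(z/\sin z)$ has nonnegative coefficients. Also $\arg\sin z\le\arg z$ in the right half of our half-strip, since $\tanh Y/\tan X\le Y/X$. Therefore
$$0\le\arg\Theta(a)-\arg g(s)\le\log(r/\sin r)\,.$$
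With \eqref{eq:arc}, this gives $-1/2\le\vartheta\le\log(r/\sin r)\le\log(\pi/2)<\pi/4$. If $\vartheta>0.3$, then \eqref{eq:cone} yields $r<1.26$ and $\log(r/\sin r)<0.29$, a contradiction. Hence $-\pi/6<\vartheta\le0.3$.

The function $t\mapsto t+\frac\pi2(\cos t+\mu\sin t)^{-1}$ is convex on $[0,\pi/2]$, and equals $\pi/2$ at $t=0$. For $\mu=1$ it is less than $1.56$ at $t=0.3$. For $\mu=\sqrt3$ it is less than $1.44$ at $t=\pi/6$. So \eqref{eq:cone} implies $r+|\vartheta|<\pi/2$, and the lemma is proved.
\end{proof}

Let $\mathcal K_k:=[\kl,\ku]$ for $k\ge2$, and $\mathcal K_1:=[\pi/2,12]$.

\begin{prop}\label{prop:compare}
Let $k\ge1$, $\tau\in\mathcal G_c$, and $\kappa\in\mathcal K_k$. Then $\mathcal F$ has no imaginary zero outside $i\pi\mathbb Z$.
\end{prop}

\begin{proof}
Suppose otherwise, and fix $m,j$ from lemma \ref{lem:imag}. We now let $\psi$ vary in $(0,\pi/2]$, with $m,j,\kappa$ fixed. Put
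$$\vartheta(\psi):=\arg Z-n\psi+j\pi\,,\qquad0<\arg Z<\pi\,.$$
By \eqref{eq:Lambda} and \eqref{eq:P}, we have $\Lambda=|Z|e^{i\vartheta}$ and $\vartheta'=-(2k+P)$. By lemmata \ref{lem:imag} and \ref{lem:drop}, some $\psi$ satisfies
\begin{equation}\label{eq:inside}
|Z|+|\vartheta|<\pi/2\,.
\end{equation}
We claim that, wherever \eqref{eq:inside} holds,
\begin{equation}\label{eq:slope}
\big|\,|Z|'\,\big|\le2k+P=|\vartheta'|\,.
\end{equation}

First let $j>m$. Since $\arg Z\ge\psi$, inequality \eqref{eq:inside} gives
$$\kappa\sin\psi\le|Z|+\theta<(m+1)\pi-\psi-|\vartheta|\,,\qquad n\psi\ge(m+1)\pi+\psi-|\vartheta|\,.$$
Hence $\kappa\sin\psi<(2k-1)\psi$. We use the elementary bound $1-\sin\psi/\psi\le\frac25\sin^2\psi$. For $\psi\le3/2$ it follows from $1-\sin\psi/\psi\le\psi^2/6$ and $\psi\le1.51\sin\psi$. For $3/2\le\psi\le\pi/2$ it follows from $1-2/\pi<0.37$. Since $P\ge4Y/\pi^2\ge\frac25Y$, we obtain
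$$|Z'|\le1+\kappa<2k+\kappa(1-\sin\psi/\psi)\le2k+\tfrac25Y\le2k+P\,.$$

Next let $j<m$. Then $m\ge1$, and $\theta>4.33$ by lemma \ref{lem:types}(iv). So $P>7.5$, and
$$|Z|^2(P-1)^2=(\theta^2+Y)(P-1)^2/P>100\,.$$
By \eqref{eq:P},
$$(|Z|')^2=|Z'|^2-|Z|^2(P-1)^2<(1+\kappa)^2-100\le(2k+7.5)^2\,.$$
The last inequality holds on $\mathcal K_k$, by lemma \ref{lem:bounds} for $k\ge2$ and by $\kappa\le12$ for $k=1$. This proves \eqref{eq:slope}.

Starting from \eqref{eq:inside}, we move $\psi$ in the direction in which $|\vartheta|$ decreases, until $\vartheta=0$. By \eqref{eq:slope}, the sum $|Z|+|\vartheta|$ does not increase on the way. We cannot approach $\psi=0$, where $|Z|\ge\pi/2$. At $\psi=\pi/2$, inequality \eqref{eq:inside} forces $m=0$ and $\vartheta=(j-k)\pi$, so $\vartheta$ already vanishes there.

We therefore reach a point with $\vartheta=0$ and $0<\Lambda=|Z|<\pi/2$. Lemma \ref{lem:count} gives $E(\kappa)>0$. This contradicts theorem \ref{thm:hopf} and proves the proposition.
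\end{proof}

\section{Proof of theorems \ref{thm:local} -- \ref{thm:mono}}\label{sec:6}

It remains to connect the orbits to the Hopf point by continuation. Let $\mathcal F^0$ denote the function \eqref{eq:F} with $g=g^0$. At $\ell=\pi/2$ and for integer $l$,
$$\chi\big(u+i(l+\tfrac12)\pi\big)=Q(u)+i(l+\tfrac12)\pi-i(-1)^l\tfrac\pi2e^{-nu}\,.$$
The equation $\cosh Q=\sin(\frac\pi2e^{-nu})$ holds if and only if one of these expressions vanishes. Hence
\begin{equation}\label{eq:F0}
\mathcal F^0(u)=0\quad\Longleftrightarrow\quad\chi(w)=0\ \text{ for some }w\in u+i\tfrac\pi2+i\pi\mathbb Z\,.
\end{equation}
Call a pair $(\tau,\kappa)\in\mathcal G\times(0,\infty)$ \emph{good} if $u=0$ is the only zero of $\mathcal F$ on the cylinder with $\Re u\ge0$. By lemma \ref{lem:crit}, good pairs describe stable orbits.

\begin{lem}\label{lem:cont}
(i) Fix $\kl<\kappa<\ku$. If $\tau\in\mathcal G$ and $g_\tau$ is sufficiently close to $g^0$, locally uniformly, then $(\tau,\kappa)$ is good.

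(ii) All pairs in $\mathcal G\times\{2k\}$ and in $\mathcal G_c\times\mathcal K_k$ are good.
\end{lem}

\begin{proof}
For $\Re u\ge0$ and $\kappa>0$, we have $|\cosh Q(u)|\ge\sinh\Re Q(u)\ge\sinh\Re u$, whereas $|g(e^{-nu})|\le e$. So all zeros with $\Re u\ge0$ lie in a fixed compact part of the cylinder. For $\tau\in\mathcal G$, the zero $u=0$ is simple, because $\mathcal F'(0)=ng'(1)>0$.

Consider (i). By \eqref{eq:F0} and theorem \ref{thm:hopf}, the only zero of $\mathcal F^0$ with $\Re u\ge0$ is $u=0$. It is double, with second derivative $(1+\kappa)^2+n^2\pi^2/4>0$. By Rouch\'e's theorem, a nearby $\mathcal F$ has two zeros near $0$ and no others with $\Re u\ge0$. One of the two is $u=0$. The other is real and negative, since $\mathcal F'(0)>0$ and $\mathcal F''>0$ near $0$. This proves (i).

Both sets in (ii) are convex. On either set, the simple zero $u=0$ is the only imaginary zero on the cylinder, by propositions \ref{prop:2k} and \ref{prop:compare}. The number of zeros with $\Re u>0$ is therefore constant along line segments. Both sets contain the pairs $(\sigma\tau^0,2k)$ with $0\le\sigma<1$. These are good for $\sigma$ near $1$, by (i). This proves (ii).
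\end{proof}

\begin{proof}[Proof of theorem \ref{thm:mono}]
If $T'(A)>0$, then $\tau\in\mathcal G$ by lemma \ref{lem:g}. Lemma \ref{lem:cont}(ii) gives stability at $\kappa=2k$.

If $T'(A)=0$, then the matrix \eqref{eq:JM} is the identity at $u=0$. So the multiplier $1$ is not simple, for any $\kappa$.

If $T'(A)<0$, then $\mathcal F(0)=0$, $\mathcal F'(0)<0$, and $\mathcal F(+\infty)=+\infty$, for any real $\kappa$. So $\mathcal F$ has a positive real zero, and the orbit is unstable. The final assertion is part of lemma \ref{lem:g}.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:global}]
By lemma \ref{lem:concave} we have $\tau\in\mathcal G_c$. In particular $g'(1)>0$ and $T'(A)>0$. Lemma \ref{lem:cont}(ii) gives stability for all $\kappa\in\mathcal K_k$. These are the ranges of $b$ in claims (i) and (ii).

For large gains we substitute $u=(2\pi i+\delta\kappa^{-1/2})/\kappa$. Then $Q(u)=2\pi i+\delta\kappa^{-1/2}+O(\kappa^{-1})$, and
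$$\kappa\,\mathcal F(u)\longrightarrow\tfrac12\delta^2+2\pi i\,n\,g'(1)\qquad\text{as }\kappa\to\infty\,,$$
locally uniformly in $\delta\in\mathbb C$. The limit has a zero with $\Re\delta>0$. By Hurwitz's theorem, the orbit is unstable for all large $\kappa$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:local}]
The inequalities $\kl<2k<\ku$ are contained in lemma \ref{lem:bounds}, and are evident for $k=1$.

Since $f$ is odd and $f'''(0)<0$, all small amplitudes satisfy the assumptions of theorem \ref{thm:global}. This gives stability for $\kappa\in\mathcal K_k$. For $k=1$ and fixed $\kappa>12$, stability follows from lemma \ref{lem:cont}(i), because $g\to g^0$ as $A\searrow0$.

If $b\notin\mathcal P_k$, then $E(\kappa)>0$ by theorem \ref{thm:hopf}. By \eqref{eq:F0}, the function $\mathcal F^0$ has a zero with $\Re u>0$. This zero persists for small $A$, so the orbits are unstable.

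It remains to derive \eqref{eq:exp}. By lemma \ref{lem:two} and \eqref{eq:psibounds}, both $\psi=\pl$ and $\psi=\pu$ satisfy $2k\psi=\pi+O(1/k)$. So \eqref{eq:psi} gives
$$2k\pl-\pi=\pl-\tfrac2\pi\pl^2+O(k^{-3})\,,\qquad\pi-2k\pu=3\pu-\tfrac2\pi\pu^2+O(k^{-3})\,.$$
Inserting this into the second equation of \eqref{eq:split}, with $\Lambda=\pi/2$, we find
$$\kl=\pi/\pl-1-\tfrac\pi3\pl+O(k^{-2})\,,\qquad\ku=\pi/\pu-1+\tfrac{5\pi}3\pu+O(k^{-2})\,.$$
The previous display also yields $\pi/\pl=2k-1+\frac2\pi\pl+O(k^{-2})$ and $\pi/\pu=2k+3-\frac2\pi\pu+O(k^{-2})$. Together with $\pl,\pu=\pi/(2k)+O(k^{-2})$, this gives \eqref{eq:exp} and completes the proof.
\end{proof}

\end{document}
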